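\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dem}{\noindent\underline{Proof}: }
\newcommand{\cq}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On the martingale formula for a continuous time game\\ with incomplete information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cardaliaguet and Rainer proved that the value of a continuous time game with integral payoff and one informed player is the minimum, over martingales in the simplex, of the expected integral of the Hamiltonian. We give a short and elementary proof, which establishes the existence of the value at the same time. It rests on an explicit pure strategy for the uninformed player.
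\end{abstract}

\noindent{\bf \underline{Key words}:} Incomplete information, martingale measures, approachability.

\medskip
\noindent{\bf \underline{MSC Subject classifications}:} 91A05, 91A23, 49N70, 60G44.

\bigskip

This paper is about the zero-sum game studied by Cardaliaguet and Rainer in \cite{CR}. Its data are
\begin{itemize}
\item[(i)] a time interval $[t_0,T]$,
\item[(ii)] running payoffs $\ell_1,\dots,\ell_I:[0,T]\times U\times V\to\R$,
\item[(iii)] a point $p_0$ of the simplex $\Delta(I)$ of probabilities on $\{1,\dots,I\}$.
\end{itemize}
Nature draws an index $i$ with law $p_0$ and shows it to Player 1 alone. Player 1 then controls $u$, Player 2 controls $v$, and each sees the past moves of the other. At the end Player 1 pays $\int_{t_0}^T\ell_i(s,u(s),v(s))ds$ to Player 2.

The main theorem of \cite{CR} (Theorem 2.1 of the arXiv version) says that, under Isaacs' condition, the value of the game is
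\begin{equation}\label{formula}
W(t_0,p_0):=\inf_{\P\in\M(t_0,p_0)}\E_\P\left[\int_{t_0}^TH(s,\p(s))ds\right].
\end{equation}
Here $H$ is the Hamiltonian, and $\M(t_0,p_0)$ is the set of laws of martingales in $\Delta(I)$ which start from $p_0$ and end at a vertex.

The two proofs in \cite{CR} take for granted the existence of the value, which had been obtained through dual viscosity solutions in \cite{C07,CRsto}. The first one also needs the convergence of Souqui\`ere's scheme \cite{Sou}. The second one needs a dynamic programming principle for $W$ and the uniqueness theorem of \cite{C09} for an obstacle problem. The closest later work is \cite{CR12}, where the \emph{upper} value is identified with $W$ directly, for a slightly different class of strategies. There Player 2 computes posterior beliefs against a known strategy of Player 1. This gives no lower bound on the lower value, and the equality of the two values is again drawn from the viscosity theory. Posterior beliefs also give formulas like (\ref{formula}) for limits of discrete time games with finite action sets \cite{CRRV,Gen}, where the minimax theorem supplies the value.

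We prove directly that Player 2 can guarantee $W$. Besides $W(T,\cdot)=0$, we use two facts which can be read on (\ref{formula}): $W$ is convex in $p$, because a martingale may split at once, and $W(t,p)\le\int_t^{t'}H(s,p)ds+W(t',p)$, because it may wait. Player 2 records the vector $x\in\R^I$ of the payoffs accumulated so far, minus a subgradient of $W(t_0,\cdot)$ at $p_0$. On the next time step $[t,t')$ he plays as if the law of $i$ were the minimizer of
\[
p\mapsto\langle x,p\rangle+W(t',p)+\ep|p|^2 .
\]
The analysis of this rule is the three-line computation (\ref{key}) below. It requires no partial differential equation, dynamic programming principle, minimax theorem or posterior belief.

The ingredients have a history. Aiming the vector payoff at a supporting hyperplane of the value is the method of Aumann and Maschler \cite{AM}, based on Blackwell's approachability \cite{Bla}. According to \cite{CR}, Souqui\`ere used approachability to build an optimal strategy for Player 2 in the present game. Following a moving target is the extremal aiming of Krasovskii and Subbotin \cite{KS}. The quadratic penalty and the one-step estimate are those of the ``follow the regularized leader'' rule of online learning, whose links with approachability are developed in \cite{ABH,Shi,Kwo}. Our contribution is to apply this rule to the function $W$ itself, and to observe that this replaces all the analytic theory. For Player 1 we follow the splitting argument of \cite{AM,CR}.

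Section 1 defines the game. Section 2 proves the formula and then, for completeness, that the infimum is attained. Section 3 mentions two questions.

\section{Notations and assumptions}

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean product and norm of $\R^I$, and $e_1,\dots,e_I$ for the vertices of $\Delta(I)$. The sets $U$ and $V$ are compact subsets of finite dimensional spaces. The map $\ell=(\ell_1,\dots,\ell_I)$ is continuous, and $C>0$ is a bound for $|\ell|$. We assume Isaacs' condition:
\[
H(t,p):=\min_{u\in U}\max_{v\in V}\langle p,\ell(t,u,v)\rangle=\max_{v\in V}\min_{u\in U}\langle p,\ell(t,u,v)\rangle\qquad\forall(t,p)\in[0,T]\times\Delta(I).
\]
Thus $H$ is continuous, and $C$-Lipschitz in $p$. An optimizer of a jointly continuous function over a fixed compact metric space can be chosen as a Borel function of the parameter \cite[Theorem 18.19]{AB}. Hence there are Borel maps $u^*$ and $v^*$ such that
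\begin{equation}\label{select}
\langle p,\ell(t,u^*(t,p),v)\rangle\le H(t,p)\le\langle p,\ell(t,u,v^*(t,p))\rangle\qquad\forall\, t,p,u,v .
\end{equation}

\noindent{\bf Strategies:} These are as in \cite{CR}. The sets $\mathcal U(t_0)$ and $\mathcal V(t_0)$ of measurable controls on $[t_0,T]$, with values in $U$ and $V$, carry the $L^1$ distance. One fixes a family $\mathcal E$ of probability spaces which is stable by product and non trivial, that is, one of its members has an event of probability in $(0,1)$.

A random strategy of Player 2 is a measurable map $\beta:\Omega_\beta\times\mathcal U(t_0)\to\mathcal V(t_0)$, with $\Omega_\beta\in\mathcal E$, which has a delay: for some subdivision $t_0=r_0<\dots<r_m=T$, the restriction of $\beta(\omega,u)$ to $[t_0,r_{j+1}]$ depends only on $\omega$ and on the restriction of $u$ to $[t_0,r_j]$. It is pure if it does not depend on $\omega$. Random strategies of Player 1 are defined likewise, and he chooses one for each index: $\hat\alpha=(\alpha_1,\dots,\alpha_I)$.

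Because of the delays, the equations $u_i=\alpha_i(\omega',v_i)$ and $v_i=\beta(\omega,u_i)$ define, interval after interval, a unique random play $(u_i,v_i)$ on $\Omega_{\alpha_i}\times\Omega_\beta$. The payoff and the upper and lower values are
\[
J(\hat\alpha,\beta)=\sum_{i=1}^Ip_{0,i}\,\E\left[\int_{t_0}^T\ell_i(s,u_i(s),v_i(s))ds\right],
\]
\[
\V^+(t_0,p_0)=\inf_{\hat\alpha}\sup_\beta J(\hat\alpha,\beta),\qquad\V^-(t_0,p_0)=\sup_\beta\inf_{\hat\alpha}J(\hat\alpha,\beta).
\]

\begin{rem}\label{lottery}{\rm
To bound $\V^+$ from above we may let Player 1 use arbitrary lotteries over finitely many controls, whatever $\mathcal E$ is. Indeed, if $\Omega\in\mathcal E$ has an event of probability $\theta\in(0,1)$, then $\Omega^N$ splits into finitely many events of probability at most $\max(\theta,1-\theta)^N$. By grouping them we approximate the weights of any finite lottery as well as we wish. Since payoffs are bounded, the resulting error on $J$ tends to $0$ uniformly in $\beta$.
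}\end{rem}

\section{Representation of the value}

Let $\mathbf D(t_0)$ be the space of c\`adl\`ag paths $\R\to\Delta(I)$ which are constant on $(-\infty,t_0)$ and on $[T,+\infty)$. Let $\p$ be its canonical process and $(\mathcal G_t)$ the filtration of $\p$. A probability $\P$ on $\mathbf D(t_0)$ belongs to $\M(t_0,p_0)$ if, under $\P$, the process $(\p(t))_{t\in\R}$ is a martingale, $\p(t)=p_0$ for $t<t_0$, and $\p(T)\in\{e_1,\dots,e_I\}$. This set is not empty, since $\p$ may stay at $p_0$ and jump at time $T$ to $e_i$ with probability $p_{0,i}$. So (\ref{formula}) defines a bounded function $W$ with $W(T,\cdot)=0$.

\begin{thm}[Cardaliaguet and Rainer \cite{CR}]\label{main}
For all $(t_0,p_0)\in[0,T]\times\Delta(I)$,
\[
\V^+(t_0,p_0)=\V^-(t_0,p_0)=\inf_{\P\in\M(t_0,p_0)}\E_\P\left[\int_{t_0}^TH(s,\p(s))ds\right].
\]
\end{thm}

As $\V^-\le\V^+$, it suffices to show that $\V^+\le W\le\V^-$. This is done in Propositions \ref{upper} and \ref{lower}. The case $t_0=T$ is trivial, so we fix $t_0<T$ and $p_0$. Given $n\ge1$, we put $\tau=(T-t_0)/n$ and $t_k=t_0+k\tau$. To a play $(u,v)$ we attach the vectors
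\[
y_k=\int_{t_{k-1}}^{t_k}\ell(s,u(s),v(s))ds\qquad(k=1,\dots,n),
\]
which satisfy $|y_k|\le C\tau$.

\subsection{Construction of a strategy for the informed player}

\begin{prop}\label{upper}
$\V^+(t_0,p_0)\le W(t_0,p_0)$.
\end{prop}

\dem Let $\P\in\M(t_0,p_0)$. Choose a Borel map $\rho:\Delta(I)\to\Delta(I)$ with finite range such that $|\rho(p)-p|\le1/n$ for all $p$, and set
\[
\q^n(s)=\rho(\p(t_{k-1})),\qquad u(s)=u^*(s,\q^n(s))\qquad\mbox{for }s\in[t_{k-1},t_k).
\]
The random control $u$ takes finitely many values in $\mathcal U(t_0)$. Note that $\P[\p(T)=e_i]=p_{0,i}$. When told an index $i$ with $p_{0,i}>0$, Player 1 draws his control according to the law of $u$ given $\{\p(T)=e_i\}$. For the other indices he plays any fixed control.

Fix a strategy $\beta$ and $\omega\in\Omega_\beta$, and let $v=\beta(\omega,u)$. The finitely valued variables $\rho(\p(t_0)),\dots,\rho(\p(t_{k-1}))$ determine $u$ on $[t_0,t_k]$, hence also $v$ on $[t_0,t_k]$. Therefore $y_k$ is $\mathcal G_{t_{k-1}}$-measurable. By the martingale property and (\ref{select}), the payoff against $\beta(\omega,\cdot)$ is
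\[
\sum_{k=1}^n\E_\P\langle\p(T),y_k\rangle=\sum_{k=1}^n\E_\P\langle\p(t_{k-1}),y_k\rangle\le\E_\P\left[\int_{t_0}^TH(s,\q^n(s))ds\right]+C\tau .
\]
The right-hand side depends neither on $\beta$ nor on $\omega$, so it bounds $\V^+(t_0,p_0)$ by Remark \ref{lottery}. As $n\to\infty$, $\q^n(s)\to\p(s)$ at every continuity point of the path, hence for almost every $s$. We conclude by dominated convergence, and then by taking the infimum over $\P$.
\cq

\subsection{Construction of a strategy for the uninformed player}

\begin{Lemma}\label{two}
$W$ is convex in $p$, and $W(t,p)\le\int_t^{t'}H(s,p)ds+W(t',p)$ for $t\le t'\le T$.
\end{Lemma}

\dem Let $X^0$ and $X^1$ have their laws in $\M(t,p^0)$ and $\M(t,p^1)$, and let $\xi\in\{0,1\}$ be independent of $(X^0,X^1)$, with mean $\lambda$. The process equal to $p^\lambda=(1-\lambda)p^0+\lambda p^1$ before time $t$, and to $X^\xi$ from time $t$ on, is a martingale with law in $\M(t,p^\lambda)$. Its cost in (\ref{formula}) is the corresponding average of the costs of $X^0$ and $X^1$. This gives the convexity. The inequality holds because $\M(t',p)\subset\M(t,p)$, and $\p=p$ on $[t,t')$ under any element of $\M(t',p)$.
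\cq

\begin{prop}\label{lower}
For each $n\ge1$, Player 2 has a pure strategy $\beta$ such that
\[
J(\hat\alpha,\beta)\ge W(t_0,p_0)-\frac{C(T-t_0)}{\sqrt n}\qquad\forall\hat\alpha .
\]
In particular $\V^-(t_0,p_0)\ge W(t_0,p_0)$.
\end{prop}

\dem Let $F$ be the face of $\Delta(I)$ spanned by the $e_i$ such that $p_{0,i}>0$. A finite convex function has a supporting affine function at each point of the relative interior of its domain \cite[Theorem 23.4]{Roc}, and affine functions on $F$ are restrictions of linear ones. So there is $a\in\R^I$ such that
\[
\langle a,p\rangle\le W(t_0,p)\quad\forall p\in F,\qquad\langle a,p_0\rangle=W(t_0,p_0).
\]
To avoid discussing the continuity of $W$, let $w_k$ be the largest lower semicontinuous function on $F$ lying below $W(t_k,\cdot)$. It is bounded, and it is convex because its epigraph is the closure of a convex set. With $h_k(p)=\int_{t_{k-1}}^{t_k}H(s,p)ds$, we have on $F$
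\begin{equation}\label{wk}
w_0\ge\langle a,\cdot\rangle,\qquad w_k\ge w_{k-1}-h_k,\qquad w_n=0 .
\end{equation}
Indeed, $\langle a,\cdot\rangle$ and $w_{k-1}-h_k$ are lower semicontinuous, the former lies below $W(t_0,\cdot)$, and the latter lies below $W(t_k,\cdot)$ by Lemma \ref{two}.

Let $\ep=C\tau\sqrt n/2$ and
\[
G_k(x,p)=\langle x,p\rangle+w_k(p)+\ep|p|^2\qquad(x\in\R^I,\ p\in F).
\]
The function $G_k(x,\cdot)$ attains its minimum on $F$ at some point $q$, and
\begin{equation}\label{growth}
G_k(x,p)\ge G_k(x,q)+\ep|p-q|^2\qquad\forall p\in F.
\end{equation}
To see this, write for $\lambda\in(0,1)$
\[
0\le G_k(x,q+\lambda(p-q))-G_k(x,q)\le\lambda\big(G_k(x,p)-G_k(x,q)\big)-\ep\lambda(1-\lambda)|p-q|^2,
\]
divide by $\lambda$ and let $\lambda\to0$. If $q'$ minimizes $G_k(x',\cdot)$, two applications of (\ref{growth}) give $2\ep|q-q'|^2\le\langle x-x',q'-q\rangle$. So the minimizer is unique and is a continuous function of $x$.

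\medskip
{\it The strategy:} Let $x_0=-a$ and $x_k=x_{k-1}+y_k$. At time $t_{k-1}$, Player 2 computes $x_{k-1}$ from the past controls and plays
\[
v(s)=v^*(s,q_k)\quad\mbox{for }s\in[t_{k-1},t_k),\qquad\mbox{where }q_k=\operatorname*{argmin}_{p\in F}G_k(x_{k-1},p).
\]
The map $(u,v)\mapsto y_k$ is continuous, and $q\mapsto v^*(\cdot,q)$ is Borel with values in $L^1$ by Fubini's theorem. By induction, $q_k$ is a Borel function of the restriction of $u$ to $[t_0,t_{k-1}]$. We have thus defined a pure strategy $\beta$.

\medskip
{\it The estimate:} Let $u\in\mathcal U(t_0)$ be arbitrary and $v=\beta(u)$. By (\ref{select}), $\langle y_k,q_k\rangle\ge h_k(q_k)$. For any $p\in F$, we use (\ref{growth}), complete the square, and then use (\ref{wk}):
\begin{equation}\label{key}
\begin{aligned}
G_k(x_k,p)&\ge G_k(x_{k-1},q_k)+\langle y_k,q_k\rangle+\langle y_k,p-q_k\rangle+\ep|p-q_k|^2\\
&\ge G_k(x_{k-1},q_k)+h_k(q_k)-|y_k|^2/(4\ep)\\
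&\ge G_{k-1}(x_{k-1},q_k)-\ep/n .
\end{aligned}
\end{equation}
In the last line we also used $|y_k|^2\le C^2\tau^2=4\ep^2/n$. Thus $\min_FG_k(x_k,\cdot)$ decreases by at most $\ep/n$ at each step. It is nonnegative for $k=0$ by (\ref{wk}), so $G_n(x_n,\cdot)\ge-\ep$ on $F$. As $w_n=0$, at a vertex $e_i$ of $F$ this reads
\[
\int_{t_0}^T\ell_i(s,u(s),\beta(u)(s))ds\ge a_i-2\ep .
\]
This holds for every control $u$, hence along every play of $(\alpha_i,\beta)$. Taking expectations and summing with the weights $p_{0,i}$, we get
\[
J(\hat\alpha,\beta)\ge\langle a,p_0\rangle-2\ep=W(t_0,p_0)-\frac{C(T-t_0)}{\sqrt n}.
\]
This proves the proposition, and with it Theorem \ref{main}.
\cq

\subsection{Existence of an optimal martingale measure}

The following complement was not used above. It is deduced in \cite{CR} from the tightness criterion of Meyer and Zheng \cite{MZ}. We check that the classical regularization theorem is enough: if $(X_r)$ is a bounded martingale indexed by a countable dense set of times, then its right limits $X_{s+}$ exist almost surely and form a c\`adl\`ag martingale, and $(X_r,X_{s+},X_{r'})$ is a martingale whenever $r<s<r'$ (see \cite[Chapter II, \S2]{RY}).

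\begin{prop}
The infimum in Theorem \ref{main} is attained.
\end{prop}

\dem Let $(\P_m)$ be a minimizing sequence, and let $Q$ be a countable dense subset of $[t_0,T]$ containing $t_0$ and $T$. The space $\Delta(I)^Q$ is compact and metrizable. So, along a subsequence, the law of $(\p(r))_{r\in Q}$ under $\P_m$ converges weakly to that of a process $(X_r)_{r\in Q}$. Testing against continuous functions of finitely many coordinates shows that $X$ is a martingale with mean $p_0$ and that $X_T\in\{e_1,\dots,e_I\}$. Put $Y(s)=p_0$ for $s<t_0$, $Y(s)=X_{s+}$ for $t_0\le s<T$, and $Y(s)=X_T$ for $s\ge T$. The law of $Y$ belongs to $\M(t_0,p_0)$.

Let $\phi(r)=\E|X_r|^2$, and let $r<s<r'$ with $r,r'\in Q$. By orthogonality of martingale increments, both $\E|Y(s)-X_r|^2$ and $\limsup_m\E_{\P_m}|\p(s)-\p(r)|^2$ are at most $\phi(r')-\phi(r)$. Since $\E_{\P_m}H(s,\p(r))\to\E H(s,X_r)$ and $H$ is $C$-Lipschitz in $p$,
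\[
\limsup_{m\to\infty}\big|\E_{\P_m}H(s,\p(s))-\E H(s,Y(s))\big|\le2C\big(\phi(r')-\phi(r)\big)^{1/2}.
\]
As $\phi$ is nondecreasing, the right-hand side can be made arbitrarily small for all but countably many $s\in(t_0,T)$. By dominated convergence, $\E\int_{t_0}^TH(s,Y(s))ds=W(t_0,p_0)$.
\cq

\section{Conclusion}

The existence of the value and its martingale representation follow together from one explicit strategy for each player. The payoffs need only be continuous, and the uninformed player does not have to randomize. We have not examined the following two questions.
\begin{itemize}
\item Is the order $n^{-1/2}$ in Proposition \ref{lower} the best possible for a player who uses his observations at $n$ dates only?
\item When both players have private information, neither can compute his vector of accumulated expected payoffs from the observed controls alone. Is there nevertheless an estimate like (\ref{key}) which yields the existence of the value proved in \cite{C07,CRsto}?
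\end{itemize}

\end{document}
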